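\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,cite,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Regularity of stable solutions up to dimension nine under Robin and nonlinear flux conditions in a smooth bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove universal estimates up to the boundary for stable solutions of $-\Delta u=f(u)$ with the flux condition $\partial_\nu u+g(u)=0$. The reaction $f$ is nonnegative and nondecreasing, and the boundary law $g$ is nondecreasing. We obtain a $W^{1,2+\gamma}$ estimate in every dimension and a H\"older estimate in the optimal range $n\le9$, with constants independent of both $f$ and $g$. No growth condition is imposed, and neither the nonlinearities nor the domain need be convex. Consequently, the extremal solution of the Gelfand problem with Newton cooling, radiation, or any other monotone heat loss has finite energy in all dimensions and is classical for $n\le9$. This answers, for flux conditions, the questions of Brezis and Brezis--V\'azquez that Cabr\'e, Figalli, Ros-Oton and Serra answered for the Dirichlet condition. The main tool is a Bernstein-type estimate for a corrected gradient, from which the boundary law drops out.
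\end{abstract}

\noindent\textbf{MSC codes.} 35B65, 35B35, 35J61, 35J66

\section{Introduction}

\subsection{Brief background}

Let $\Omega\subset\R^n$ $(n\ge2)$ be a smooth bounded domain with outward unit normal $\nu$. We study the problem
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
\partial_\nu u+g(u)=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
under the assumption
\begin{equation}\label{eq:A}
f,g\in C^1(\R),\qquad f\ge0,\qquad f'\ge0,\qquad g'\ge0.
\end{equation}
In combustion theory, $u$ is a temperature, $f$ is the heat released by a reaction, and $g$ is the heat lost through the wall. The Robin condition $g(t)=\beta t$ is Newton's law of cooling, and $g(t)=\beta((1+t)^4-1)$ for $t\ge0$ is the radiation law. The Dirichlet condition describes the limit $\beta\to\infty$ of a perfectly cooled wall.

A solution $u\in C^2(\overline\Omega)$ of \eqref{eq:main} is \emph{stable} if
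\begin{equation}\label{eq:stable}
\int_\Omega\big(|\nabla\xi|^2-f'(u)\xi^2\big)+\int_{\partial\Omega}g'(u)\xi^2\ge0\qquad\text{for all }\xi\in H^1(\Omega).
\end{equation}
The basic examples come from the Gelfand problem
\begin{equation}\label{eq:gelfand}
\begin{cases}
-\Delta u=\lambda f(u),\quad u\ge0&\text{in }\Omega,\\
\partial_\nu u+g(u)=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
For a positive superlinear reaction, its minimal solutions $u_\lambda$ exist up to an explosion threshold $\lambda^*$ and are stable. Their increasing limit $u^*$ as $\lambda\uparrow\lambda^*$ is the \emph{extremal solution}. The question is whether $u^*$ is bounded.

\subsection{The previous result for the Dirichlet condition}

For the condition $u=0$ on $\partial\Omega$, Brezis \cite{Br03} asked whether $u^*$ is always bounded in low dimensions, and Brezis and V\'azquez \cite{BV} asked whether it always has finite energy. Cabr\'e, Figalli, Ros-Oton and Serra settled both questions with the following estimate \cite[Theorem 1.5]{CFRS}.

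\begin{proposition}\label{prop:previous}
Let $\Omega$ be a bounded $C^3$ domain, and let $f$ be nonnegative, nondecreasing and convex. Let $u\in C^2(\Omega)\cap C(\overline\Omega)$ solve $-\Delta u=f(u)$ with $u=0$ on $\partial\Omega$, and be stable under compactly supported variations. Then $\|\nabla u\|_{L^{2+\gamma}(\Omega)}\le C\|u\|_{L^1(\Omega)}$. If $n\le9$, then also $\|u\|_{C^\alpha(\overline\Omega)}\le C\|u\|_{L^1(\Omega)}$. Here $\alpha,\gamma>0$ depend only on $n$, and $C$ only on $\Omega$.
\end{proposition}

Le \cite{Le} recently removed the convexity of $f$ from the H\"older estimate, for $C^1$ reactions and $3\le n\le9$. To our knowledge, the corresponding questions for \eqref{eq:gelfand} with a general reaction have remained open, even for the linear Robin condition.

The proof of Proposition \ref{prop:previous} inserts functions built from $|\nabla u|$ and $x\cdot\nabla u$ into the stability inequality. On a flat boundary $\{x_n=0\}$, the Dirichlet condition makes $|\nabla u|-\partial_nu$ and $x\cdot\nabla u$ vanish. Under a flux condition they do not, and three difficulties appear.

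First, the test function $|\nabla u|\eta$ produces the boundary integral of
\[
g(u)\big(f(u)+g'(u)g(u)+\Delta_{x'}u\big)\eta^2 .
\]
Its first two terms have the unfavorable sign and involve the nonlinearities. Second, the test function $(x\cdot\nabla u)\eta$ produces the boundary integral of $g(u)(x\cdot\nabla u)\eta^2$. For general $g$ this scales exactly like the main terms, so it is not small at small scales. Third, in a blow-up argument there is no compactness for the rescaled laws $g$, and the limit need not satisfy a prescribed boundary condition.

\subsection{The statement of the main results}

We write $u_\Omega$ for the mean of $u$ over $\Omega$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a smooth bounded domain, let $f,g$ satisfy \eqref{eq:A}, and let $u\in C^2(\overline\Omega)$ be a stable solution of \eqref{eq:main}. Put $M=\|u-u_\Omega\|_{L^1(\Omega)}$.
\begin{enumerate}[label=(\roman*)]
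\item In every dimension,
\[
\|\nabla u\|_{L^{2+\gamma}(\Omega)}+\|f(u)\|_{L^1(\Omega)}+\|g(u)\|_{L^1(\partial\Omega)}\le CM .
\]
\item If $n\le9$, then
\[
\|u-u_\Omega\|_{C^\alpha(\overline\Omega)}\le CM .
\]
\item If $n\ge10$ and $1\le a<2+2\sqrt{n-1}$, then
\[
\int_{\Omega\cap B_r(y)}|\nabla u|^2\le Cr^aM^2\qquad\text{for all }y\in\overline\Omega,\ r>0 .
\]
\end{enumerate}
The exponents $\alpha,\gamma>0$ depend only on $n$. The constant $C$ depends only on $\Omega$, and in (iii) also on $a$.
\end{theorem}

In particular, for the Robin condition the estimates are uniform in $\beta\in[0,\infty)$. For extremal solutions we obtain the following.

\begin{theorem}\label{thm:extremal}
Let $\Omega\subset\R^n$ be a smooth bounded domain. Let $f\in C^1([0,\infty))$ be positive and nondecreasing, with $f(t)/t\to\infty$ as $t\to\infty$. Let $g\in C^2([0,\infty))$ be nondecreasing, with $g(0)=0$ and $g\not\equiv0$. There is $\lambda^*\in(0,\infty)$ such that \eqref{eq:gelfand} has a minimal classical solution $u_\lambda$ for $0<\lambda<\lambda^*$ and no classical solution for $\lambda>\lambda^*$. The limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ has the following properties.
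\begin{enumerate}[label=(\roman*)]
\item In every dimension, $u^*\in W^{1,2+\gamma}(\Omega)$, and $u^*$ is a weak solution for $\lambda=\lambda^*$.
\item If $n\le9$, then $u^*\in C^2(\overline\Omega)$ is a stable classical solution.
\item If $n\ge10$, $\Omega=B_1$, $f(t)=e^t$ and $g(t)=\beta t$ with $\beta\ge(n-2)/2$, then $u^*$ is unbounded.
\end{enumerate}
\end{theorem}

We now describe the proof. In boundary normal coordinates, with $x_n$ the distance to $\partial\Omega$, we replace the gradient by the corrected gradient
\[
W=Du-(\partial_nu)_+\,\mathbf e_n .
\]
The maximum principle gives $\partial_nu=g(u)\ge0$ on the boundary. Hence the last component of $W$ vanishes there, while the other components satisfy the linearized boundary condition exactly. Testing stability with $|W|\eta$ therefore produces no boundary term. This test controls the curvature of the level sets only on $\{\partial_nu<0\}$. That is enough, because $f(u)$ can increase toward the boundary only on this set. We deduce a universal $H^{-1/2}$ bound for the flux $g(u)$ and a Caccioppoli inequality (Proposition \ref{prop:gradient}).

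For the second difficulty, a multiplicative weight turns the critical boundary term into an average of differences $G(u(x))-G(u(\tau x))$, where $G'=g$. Since $G$ is convex, the flux bound controls these differences from above. For the third, we show that the monotonicity of $g$ is incompatible with the scaling of the flux of a nonconstant $0$-homogeneous limit.

Several ingredients are taken from earlier work. The geometric use of stability is due to Sternberg and Zumbrun \cite{SZ}. Correcting the gradient by a normal derivative is a known device. It is used for the Dirichlet problem in \cite{CFRS} and, together with multiplicative weights, in pointwise gradient estimates for capillary problems \cite{Lieb,EJ}. The test function $(x\cdot\nabla u)|x|^{-a/2}$ and the scheme of compactness followed by hole filling come from \cite{CFRS}; see \cite{CC} for the radial case. Averaging over dilations appears in \cite{Crad}. The use of the equation for $x\cdot\nabla u$ to show that a $0$-homogeneous limit is harmonic appears in \cite{Le}.

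\subsection{Literature}

We begin with the Dirichlet problem. Joseph and Lundgren \cite{JL} found the singular extremal solution in dimensions $n\ge10$. Crandall and Rabinowitz \cite{CR} proved boundedness for $n\le9$ for exponential and power reactions. For general convex reactions, Nedev \cite{Ne} treated $n\le3$, and Cabr\'e \cite{C10} and Villegas \cite{Vi} treated $n=4$. After \cite{CFRS}, Cabr\'e \cite{Cq,Crad} gave quantitative proofs, and Erneta \cite{Er1,Er2} extended the boundary estimates to variable coefficients and $C^{1,1}$ domains. Huang, Zhou and Zou \cite{HZZ} proved interior H\"older estimates for $n\le9$ for reactions of arbitrary sign. All the boundary estimates in these works, and in \cite{Le}, concern zero Dirichlet data.

We turn to flux conditions. Monotone boundary laws were studied systematically by Brezis \cite{Br72}. Existence and multiplicity for reaction problems with Newton cooling or nonlinear heat loss are treated in \cite{KC,Tai,GKS}. Instability and rigidity results for Robin problems under geometric hypotheses are given in \cite{BMMP,DPV}. A different problem arises when heat is produced on the boundary, which corresponds to a decreasing $g$. For it and for the related half-Laplacian equation, see \cite{DDM,Tak,CSP} and the optimal result of Xiao \cite{Xi}. Those works have no nonlinear reaction in the interior of the domain and do not cover \eqref{eq:main}.

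\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the results we quote and sets up the problem near a boundary point. Section \ref{sec:gradient} contains the estimates for the corrected gradient, which hold in all dimensions. Section \ref{sec:regularity} proves energy decay and then Theorems \ref{thm:main} and \ref{thm:extremal}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Known results}

Besides standard linear elliptic theory, the proof of Theorem \ref{thm:main} uses three results. The first is the interior estimate \cite[Theorem 1.2]{CFRS}.

\begin{proposition}\label{prop:interior}
Let $f\ge0$ be locally Lipschitz, and let $u\in C^2(B_1)$ solve $-\Delta u=f(u)$ and be stable under compactly supported variations. Then $\|\nabla u\|_{L^{2+\gamma}(B_{1/2})}\le C\|u\|_{L^1(B_1)}$. If $n\le9$, then $\|u\|_{C^\alpha(\overline B_{1/2})}\le C\|u\|_{L^1(B_1)}$. The positive constants $\alpha,\gamma,C$ depend only on $n$.
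\end{proposition}

It applies equally to $u-t$ for any constant $t$. The second is Gehring's lemma in the form of \cite[Chapter V, Proposition 1.1]{Gi}, with balls in place of cubes.

\begin{proposition}\label{prop:gehring}
There is $\theta_0=\theta_0(n)>0$ with the following property. Suppose that $0\le H\in L^2(B_1)$ satisfies
\[
\fint_{B_s(y)}H^2\le\theta_0\fint_{B_{2s}(y)}H^2+K\Big(\fint_{B_{2s}(y)}H\Big)^2\qquad\text{whenever }B_{2s}(y)\subset B_1 .
\]
Then $\|H\|_{L^{2+\gamma}(B_{3/4})}\le C\|H\|_{L^2(B_1)}$, where $\gamma>0$ and $C$ depend only on $n$ and $K$.
\end{proposition}

The third is a special case of \cite[Appendix B]{BBM}.

\begin{proposition}\label{prop:nojump}
An integer-valued function in $H^{1/2}$ of a ball is constant.
\end{proposition}

\subsection{Local solutions}

We write $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$ and $\Gamma=B_1\cap\{x_n=0\}$. Indices on scalar functions denote partial derivatives, and repeated indices are summed. We write $Du$ and $D^2u$ for the arrays of first and second partial derivatives, and $t_\pm=\max\{\pm t,0\}$. A \emph{test function} is a Lipschitz function on $\overline{B_1^+}$ that vanishes near $\{|x|=1\}$. It need not vanish on $\Gamma$.

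An \emph{$\varepsilon$-chart} is a smooth map $\Phi:\overline{B_1^+}\to\R^n$ with $\Phi(0)=0$ and $\|D\Phi-I\|_{C^2}\le\varepsilon$, whose metric $h=D\Phi^{\mathsf T}D\Phi$ satisfies
\begin{equation}\label{eq:fermi}
h_{nn}=1,\qquad h_{in}=0\quad(i<n).
\end{equation}
It is \emph{centered} if $D\Phi(0)=I$. Let $(h^{ij})=h^{-1}$ and $m=\sqrt{\det h}$. We set
\[
d\mu=m\,dx,\qquad d\sigma=m\,dx'\ \text{ on }\Gamma,\qquad \ip{\nabla v}{\nabla\varphi}=h^{ij}v_i\varphi_j,\qquad|\nabla v|^2=\ip{\nabla v}{\nabla v},
\]
\[
\cL v=m^{-1}\partial_i(mh^{ij}v_j)=h^{ij}v_{ij}+b^iv_i .
\]
Thus $\cL$ is the Euclidean Laplacian in the coordinates $\Phi$. We always take $\varepsilon\le\varepsilon_0$. Here $\varepsilon_0=\varepsilon_0(n)$ is so small that $\frac12I\le h\le2I$, $\frac12\le m\le2$, $|m_n|\le m/2$, and both $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz.

\begin{defn}[Local solutions]
A function $u\in C^2(\overline{B_1^+})$ belongs to $\cS(\varepsilon)$ if, for some $\varepsilon$-chart and some $f,g$ satisfying \eqref{eq:A},
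\[
-\cL u=f(u)\quad\text{in }B_1^+,\qquad u_n=g(u)\ge0\quad\text{on }\Gamma,
\]
and $Q(\xi):=Q(\xi,\xi)\ge0$ for every test function $\xi$, where
\[
Q(v,\varphi)=\int\big(\ip{\nabla v}{\nabla\varphi}-f'(u)v\varphi\big)\,d\mu+\int_\Gamma g'(u)v\varphi\,d\sigma .
\]
We call $u$ centered if its chart is centered.
\end{defn}

Integrals with no indicated domain are over $B_1^+$, and $\|\cdot\|$ is the norm of $L^2(B_1^+)$. We abbreviate $f(u),f'(u),g(u),g'(u)$ to $f,f',g,g'$. In statements about local solutions, $C$ depends only on $n$ unless we say otherwise. For every test function $\varphi$,
\begin{equation}\label{eq:weak}
\int\ip{\nabla u}{\nabla\varphi}\,d\mu+\int_\Gamma g\varphi\,d\sigma=\int f\varphi\,d\mu .
\end{equation}

\begin{remark}[Invariance]\label{rem:scaling}
Let $u\in\cS(\varepsilon)$, $y\in\Gamma$, $B_\rho(y)\subset B_1$, $t\in\R$ and $K>0$. Then $(u(y+\rho\,\cdot)-t)/K$ belongs to $\cS(\varepsilon)$. Its chart is $(\Phi(y+\rho\,\cdot)-\Phi(y))/\rho$, and its nonlinearities are $\rho^2f(t+K\,\cdot)/K$ and $\rho g(t+K\,\cdot)/K$. It is centered if $u$ is centered and $y=0$.
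\end{remark}

Proposition \ref{prop:interior}, applied to $u\circ\Phi^{-1}$, gives for $u\in\cS(\varepsilon_0)$ and $t\in\R$
\begin{equation}\label{eq:int-chart}
\Big(\fint_{B_s(y)}|Du|^2\Big)^{1/2}\le\frac Cs\fint_{B_{8s}(y)}|u-t|\qquad\text{if }B_{8s}(y)\subset B_1^+ .
\end{equation}

\begin{lemma}[Localization]\label{lem:local}
Given $\varepsilon\in(0,\varepsilon_0]$, there is $r_0=r_0(\Omega,\varepsilon)>0$ with the following property. Let $u$ be as in Theorem \ref{thm:main} and let $x_0\in\partial\Omega$. After a rotation, there is a centered $\varepsilon$-chart $\Phi$ such that $u(x_0+r_0\Phi(\cdot))\in\cS(\varepsilon)$ and
\[
\Omega\cap B_{r_0\rho/2}(x_0)\subset x_0+r_0\Phi(B_\rho^+)\subset\Omega\qquad(0<\rho\le1).
\]
\end{lemma}

\begin{proof}
Since $u$ is superharmonic, it attains its minimum at a boundary point, where $\partial_\nu u\le0$. Hence $g(\min u)\ge0$, and $g(u)\ge0$ on $\partial\Omega$ by monotonicity.

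Assume that $x_0=0$ and $\nu(0)=-\mathbf e_n$. Let $\psi(x')$ parametrize $\partial\Omega$ as a graph over its tangent plane. Put $\Psi(x)=\psi(x')-x_n\nu(\psi(x'))$ and $\Phi(x)=\Psi(r_0x)/r_0$. Then \eqref{eq:fermi} holds, $D\Phi(0)=I$, and $\|D\Phi-I\|_{C^2}\le C_\Omega r_0$. For small $r_0$ the assertions follow by a change of variables.
\end{proof}

\subsection{The linearized problem}

For a Lipschitz function $v$ and a test function $\eta$, the product rule gives
\begin{equation}\label{eq:product}
Q(v\eta)=Q(v,v\eta^2)+\int v^2|\nabla\eta|^2\,d\mu,\qquad Q(v_-,v_-\eta^2)=-Q(v,v_-\eta^2).
\end{equation}
Since $Q$ is nonnegative on test functions, it satisfies the Cauchy--Schwarz inequality. Since also $f'\ge0$, any two test functions $\varphi,\xi$ satisfy
\begin{equation}\label{eq:CS}
|Q(\varphi,\xi)|\le C\,Q(\varphi)^{1/2}\|D\xi\|\qquad\text{if }\xi=0\text{ on }\Gamma .
\end{equation}

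\begin{lemma}[Equations for the derivatives]\label{lem:jacobi}
Let $u\in\cS(\varepsilon_0)$ and $z=x\cdot Du$. Put
\[
R^k=(\partial_kh^{ij})u_{ij}+(\partial_kb^i)u_i\quad(1\le k\le n),\qquad R^0=b^iu_i+x_kR^k .
\]
Then, for every test function $\varphi$,
\begin{align}
Q(u_k,\varphi)&=\int R^k\varphi\,d\mu\qquad\text{if $k<n$, or if $k=n$ and $\varphi=0$ on $\Gamma$},\label{eq:jac-k}\\
Q(z,\varphi)&=\int(2f+R^0)\varphi\,d\mu-\int_\Gamma g\varphi\,d\sigma .\label{eq:jac-z}
\end{align}
\end{lemma}

\begin{proof}
As $f(u)\in C^1$, we have $u\in W^{3,p}_{\rm loc}(B_1^+)$ for all $p<\infty$. Differentiating the equation gives
\[
\cL u_k+f'u_k=-R^k,\qquad \cL z=2\cL u-b^iu_i+x_k\cL u_k=-f'z-2f-R^0 .
\]
Differentiating $u_n=g(u)$ along $\Gamma$ gives $\partial_nu_k=g'u_k$ for $k<n$, and hence $z_n=g'z+g$ on $\Gamma$. Each $v\in\{u_1,\dots,u_n,z\}$ is $C^1$ up to $\Gamma$, with $\cL v$ bounded. Green's formula on $\{x_n>\delta\}$, with $\delta\to0$, gives
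\[
Q(v,\varphi)=-\int(\cL v+f'v)\varphi\,d\mu-\int_\Gamma(v_n-g'v)\varphi\,d\sigma .
\]
Both formulas follow.
\end{proof}

By \eqref{eq:fermi}, only the derivatives $u_{ij}$ with $i,j<n$ occur in $R^0,\dots,R^n$. We shall remove them with the identity
\begin{equation}\label{eq:div}
2u_lu_{ij}=\partial_i(u_ju_l)+\partial_j(u_iu_l)-\partial_l(u_iu_j).
\end{equation}

\section{Gradient estimates for the local solutions}\label{sec:gradient}

Throughout this section, $n\ge2$, $u\in\cS(\varepsilon_0)$ and $E=\|Du\|^2$. We denote by $\bar u$ the mean of $u$ over $B_1^+$. Our goal is the following proposition.

\begin{proposition}\label{prop:gradient}
The following estimates hold.
\begin{enumerate}[label=(\roman*)]
\item For every test function $\varphi$ that vanishes outside $B_{1/2}$,
\[
\int_\Gamma g\,|\varphi|\,d\sigma\le CE^{1/2}\|D\varphi\| .
\]
\item For every $\delta>0$ there is $C_\delta=C(n,\delta)$ such that
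\[
\int_{B_{1/4}^+}|Du|^2\,dx\le\delta E+C_\delta\|u-\bar u\|_{L^1(B_1^+)}^2 .
\]
\item There is $\gamma=\gamma(n)>0$ such that $\|Du\|_{L^{2+\gamma}(B_{3/4}^+)}\le CE^{1/2}$.
\end{enumerate}
\end{proposition}

We first introduce the corrected gradient. Set
\[
w=(u_n)_-,\qquad W=(W^1,\dots,W^n)=(u_1,\dots,u_{n-1},-w),\qquad N=\{u_n<0\}.
\]
The functions $w$ and $W$ are Lipschitz, and $w=0$ on $\Gamma$ because $g(u)\ge0$ there. On $N$ we have $W=Du\ne0$, and we define
\[
q=\frac{Du}{|Du|},\qquad P=I-q\otimes q,\qquad\cA=|P\,D^2u|,
\]
using the Hilbert--Schmidt norm. Outside $N$ we put $\cA=0$.

On $N$, the symmetric matrix $D^2u$ differs from $(q^{\mathsf T}D^2u\,q)\,q\otimes q$ by at most $2\cA$. Inserting this into the equation gives
\[
\Big|D^2u+\frac{f}{h^{ij}q_iq_j}\,q\otimes q\Big|\le C(\cA+|Du|)\qquad\text{on }N .
\]
Since $f\ge0$, it follows that
\begin{equation}\label{eq:hess}
|D^2u|\le C(f+\cA+|Du|),\qquad u_{nn}\le C(\cA+|Du|)\qquad\text{on }N .
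\end{equation}
It also follows that $h^{ij}u_{ni}u_j$ differs from $-fu_n=fw$ by at most $C(\cA+|Du|)|Du|$ on $N$. Now $Dw=-Du_n$ on $N$, while $w$ and $Dw$ vanish almost everywhere outside $N$. Therefore
\begin{equation}\label{eq:cancel}
\big|\ip{\nabla w}{\nabla u}+fw\big|\le C(\cA+|Du|)|Du|\qquad\text{a.e. in }B_1^+ .
\end{equation}

\begin{proposition}\label{prop:corrected}
Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{3/4}$. Then
\[
\int\cA^2\eta^2\,d\mu+Q(w\eta)\le CE .
\]
\end{proposition}

\begin{proof}
Write $A^2=\int\cA^2\eta^2\,d\mu$, which is finite.

\medskip
\textbf{Step 1. Stability applied to $|W|\eta$.} The function $\mathcal K=\sum_k|\nabla W^k|^2-|\nabla|W||^2$ is nonnegative almost everywhere. On $N$,
\[
\mathcal K=h^{ij}(PD^2u)_{ki}(PD^2u)_{kj}\ge\tfrac12\cA^2 .
\]
Because $\sum_kW^k\nabla W^k=|W|\nabla|W|$, we have $Q(|W|\eta)=\sum_kQ(W^k\eta)-\int\mathcal K\eta^2\,d\mu$. Stability gives
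\begin{equation}\label{eq:step1}
\tfrac12A^2\le\sum_{k<n}Q(u_k\eta)+Q(w\eta).
\end{equation}

\textbf{Step 2. The tangential components.} Fix $k<n$. By \eqref{eq:product} and \eqref{eq:jac-k},
\[
Q(u_k\eta)=\int\big(u_k^2|\nabla\eta|^2+u_kR^k\eta^2\big)\,d\mu\qquad\text{(no sum over $k$)}.
\]
The second derivatives occur here only in products $u_ku_{ij}$ with $i,j,k<n$. We use \eqref{eq:div} and integrate by parts in the tangential variables, which creates no term on $\Gamma$. This gives $Q(u_k\eta)\le CE$.

\medskip
\textbf{Step 3. The normal component.} The test function $w\eta^2$ vanishes on $\Gamma$. By \eqref{eq:product}, \eqref{eq:jac-k} and \eqref{eq:hess},
\[
Q(w\eta)=\int\big(w^2|\nabla\eta|^2-wR^n\eta^2\big)\,d\mu\le CE+CAE^{1/2}+C\int fw\eta^2\,d\mu .
\]
Take $\varphi=w\eta^2$ in \eqref{eq:weak} and add $\int fw\eta^2\,d\mu$ to both sides. By \eqref{eq:cancel},
\[
2\int fw\eta^2\,d\mu=\int\big(\ip{\nabla w}{\nabla u}+fw\big)\eta^2\,d\mu+\int w\ip{\nabla u}{\nabla\eta^2}\,d\mu\le CAE^{1/2}+CE .
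\]
Thus $Q(w\eta)\le CE+CAE^{1/2}$. Now \eqref{eq:step1} reads $A^2\le CE+CAE^{1/2}$. Hence $A^2\le CE$, and then $Q(w\eta)\le CE$.
\end{proof}

The next estimate controls the reaction up to the boundary.

\begin{proposition}\label{prop:reaction}
For every test function $\varphi\ge0$ that vanishes outside $B_{3/4}$,
\begin{equation}\label{eq:reaction}
\frac12\int f\varphi\,d\mu\le\int\ip{\nabla w}{\nabla(x_n\varphi)}\,d\mu-\int x_nf\varphi_n\,d\mu+CE^{1/2}\|D(x_n\varphi)\| .
\end{equation}
\end{proposition}

\begin{proof}
The integral of $\partial_n(x_nf(u)\varphi m)$ over $B_1^+$ is zero. Therefore
\[
\int\Big(1+\frac{x_nm_n}m\Big)f\varphi\,d\mu=-\int f'u_n\,x_n\varphi\,d\mu-\int x_nf\varphi_n\,d\mu .
\]
The factor in parentheses is at least $\frac12$, and $-f'u_n\le f'w$. The function $\xi=x_n\varphi$ vanishes on $\Gamma$, and $\eta=1$ on its support. By \eqref{eq:CS} and Proposition \ref{prop:corrected},
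\[
\int f'w\xi\,d\mu=\int\ip{\nabla w}{\nabla\xi}\,d\mu-Q(w\eta,\xi)\le\int\ip{\nabla w}{\nabla\xi}\,d\mu+CE^{1/2}\|D\xi\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gradient}]
\textbf{Step 1. Proof of (i).} We replace $|\varphi|$ by a regularized extension of its trace $\varphi^0=|\varphi(\cdot,0)|$. Let $\rho\ge0$ be a mollifier supported in the unit ball of $\R^{n-1}$. Let $\chi\ge0$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1/8,\infty)$. Put
\[
\tilde\varphi(x)=\chi(x_n)\int_{\R^{n-1}}\rho(y)\,\varphi^0(x'-x_ny)\,dy .
\]
Then $\tilde\varphi\ge0$ is Lipschitz, vanishes outside $B_{3/4}$, and equals $|\varphi|$ on $\Gamma$. Moreover, $x_nD^2\tilde\varphi$ is bounded. The Fourier transform of $\tilde\varphi$ in $x'$ is $\chi(x_n)\hat\rho(x_n\omega)\widehat{\varphi^0}(\omega)$. So Plancherel's theorem and the trace and Poincar\'e inequalities give
\[
\|\tilde\varphi\|+\|D\tilde\varphi\|+\|x_nD^2\tilde\varphi\|\le C\|\varphi^0\|_{H^{1/2}(\R^{n-1})}\le C\|D\varphi\| .
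\]
We apply \eqref{eq:reaction} to $\tilde\varphi$. Since $w=0$ on $\Gamma$, and by \eqref{eq:weak} with the test function $x_n\tilde\varphi_n$,
\[
\int\ip{\nabla w}{\nabla(x_n\tilde\varphi)}\,d\mu=-\int w\,\cL(x_n\tilde\varphi)\,d\mu,\qquad
\int x_nf\tilde\varphi_n\,d\mu=\int\ip{\nabla u}{\nabla(x_n\tilde\varphi_n)}\,d\mu .
\]
Both right-hand sides are at most $CE^{1/2}\|D\varphi\|$ in absolute value. Hence $\int f\tilde\varphi\,d\mu\le CE^{1/2}\|D\varphi\|$. Now (i) follows from \eqref{eq:weak} with the test function $\tilde\varphi$.

\medskip
\textbf{Step 2. The energy identity.} Fix $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$. Set
\[
t_0=\frac{\int_\Gamma u\zeta^2\,d\sigma}{\int_\Gamma\zeta^2\,d\sigma},\qquad v=u-t_0,\qquad S=\|v\|_{L^2(B_{1/2}^+)}+\|x_nDu\|_{L^2(B_{1/2}^+)} .
\]
By the choice of $t_0$ and the monotonicity of $g$,
\[
\int_\Gamma g(u)v\zeta^2\,d\sigma=\int_\Gamma(g(u)-g(t_0))(u-t_0)\zeta^2\,d\sigma\ge0 .
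\]
Taking $\varphi=v\zeta^2$ in \eqref{eq:weak}, we obtain
\begin{equation}\label{eq:energy}
\int|\nabla u|^2\zeta^2\,d\mu\le\int fv_+\zeta^2\,d\mu+CE^{1/2}S .
\end{equation}

\textbf{Step 3. The reaction term.} Apply \eqref{eq:reaction} with $\varphi=v_+\zeta^2$. We have $\|D(x_n\varphi)\|\le CS$. Expanding the derivatives and using $-u_n\le w$, we get
\[
\frac12\int fv_+\zeta^2\,d\mu\le T_1+T_2+T_3+CE^{1/2}S,
\]
where
\begin{gather*}
T_1=\int x_n\zeta^2\one_{\{v>0\}}\big(\ip{\nabla w}{\nabla u}+fw\big)\,d\mu,\\
T_2=-\int f\,x_nv_+(\zeta^2)_n\,d\mu,\qquad
T_3=\int v_+\ip{\nabla w}{\nabla(x_n\zeta^2)}\,d\mu .
\end{gather*}
By \eqref{eq:cancel} and Proposition \ref{prop:corrected}, $T_1\le CE^{1/2}S$. The test function $x_nv_+(\zeta^2)_n$ vanishes on $\Gamma$, and its gradient has $L^2$ norm at most $CS$. So \eqref{eq:weak} gives $T_2\le CE^{1/2}S$.

In $T_3$ we integrate by parts, using $w=0$ on $\Gamma$. Since $\ip{\nabla u}{\nabla x_n}=u_n$ and $-wu_n=w^2$,
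\[
T_3=-\int w\Big(v_+\cL(x_n\zeta^2)+\one_{\{v>0\}}\ip{\nabla u}{\nabla(x_n\zeta^2)}\Big)\,d\mu\le\int w^2\zeta^2\,d\mu+CE^{1/2}S .
\]
Finally, the one-sided bound for $u_{nn}$ in \eqref{eq:hess} and Proposition \ref{prop:corrected} give
\[
\int w^2\zeta^2\,dx=-\int x_n\partial_n(w^2\zeta^2)\,dx=\int x_n\big(2wu_{nn}\zeta^2-w^2(\zeta^2)_n\big)\,dx\le CE^{1/2}S .
\]
Inserting these bounds into \eqref{eq:energy} yields
\begin{equation}\label{eq:precacc}
\int_{B_{1/4}^+}|Du|^2\,dx\le CE^{1/2}S .
\end{equation}

\textbf{Step 4. Proof of (ii).} Let $\delta'\in(0,1)$. We have $\|v\|\le\|u-\bar u\|+C\|u-\bar u\|_{L^2(\Gamma)}$. The embedding of $H^1(B_1^+)$ into $L^2(B_1^+)$ and the trace map into $L^2(\Gamma)$ are compact. Hence, with Poincar\'e's inequality,
\[
\|v\|\le\delta'E^{1/2}+C_{\delta'}\|u-\bar u\|_{L^1(B_1^+)} .
\]
The same bound holds for $\|x_nDu\|_{L^2(B_{1/2}^+)}$. Indeed, the region $\{x_n\le\delta'\}$ contributes at most $\delta'E^{1/2}$, and we cover the rest by balls on which \eqref{eq:int-chart} applies. Now (ii) follows from \eqref{eq:precacc} and Young's inequality, with $\delta'$ a small multiple of $\delta$.

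\medskip
\textbf{Step 5. Proof of (iii).} Let $H$ be the even extension of $|Du|$ to $B_1$. We claim that
\[
\fint_{B_s(y)}H^2\le C\delta\fint_{B_{44s}(y)}H^2+C_\delta\Big(\fint_{B_{44s}(y)}H\Big)^2\qquad\text{if }B_{44s}(y)\subset B_1 .
\]
If $|y_n|\ge8s$, this follows from \eqref{eq:int-chart} and the $L^1$ Poincar\'e inequality. Otherwise $B_s(y)\subset B_{9s}(y',0)$ and $B_{36s}(y',0)\subset B_{44s}(y)$. We then apply (ii) on $B_{36s}(y',0)$, using Remark \ref{rem:scaling}, followed by the $L^1$ Poincar\'e inequality.

Cover a ball of radius $s$ by boundedly many balls of radius $s/44$ centered in it, and choose $\delta=\delta(n)$ small. The claim then gives the hypothesis of Proposition \ref{prop:gehring}, and (iii) follows.
\end{proof}

\section{Regularity result}\label{sec:regularity}

We now prove decay of the energy at boundary points. For a local solution $u$ we write
\[
z=x\cdot Du,\qquad E(r)=r^{2-n}\int_{B_r^+}|Du|^2\,dx .
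\]

\begin{lemma}[Weighted estimate]\label{lem:weighted}
Let $n\ge3$ and $1\le a\le n-2$, and let $u\in\cS(\varepsilon_0)$ be centered. Then
\begin{equation}\label{eq:weighted}
\int_{B_{1/4}^+}|x|^{-a}\Big((n-2-a)|Du|^2+\frac{a(8-a)}4\,\frac{z^2}{|x|^2}\Big)\,dx\le C\int_{B_1^+}|x|^{1-a}|Du|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Denote the integral on the right by $\mathcal D$. Note that $E(1)\le\mathcal D$.

\medskip
\textbf{Step 1. The test function.} Let $\zeta=\zeta(|x|)$ be smooth and nonincreasing, equal to $1$ for $|x|\le1/4$ and to $0$ for $|x|\ge1/2$. We take
\[
\eta=m^{-1/2}|x|^{-a/2}\zeta .
\]
To justify the computations, first replace $|x|^{-a/2}$ by $\max\{|x|,s\}^{-a/2}$ and then let $s\to0$. Since $u\in C^2(\overline{B_1^+})$, all integrands below are $O(|x|^{-a})$ in $B_1^+$ and $O(|x|^{1-a})$ on $\Gamma$, uniformly in $s$. So dominated convergence applies.

We use \eqref{eq:product} and \eqref{eq:jac-z}, and then eliminate $f$ by \eqref{eq:weak} with $\varphi=z\eta^2$. This gives
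\begin{equation}\label{eq:Qz}
0\le Q(z\eta)=\int\Big(z^2|\nabla\eta|^2+2\ip{\nabla u}{\nabla(z\eta^2)}+R^0z\eta^2\Big)\,d\mu+\mathcal B,\qquad\mathcal B=\int_\Gamma gz\eta^2\,d\sigma .
\end{equation}

\textbf{Step 2. The interior terms.} The part of $mR^0z\eta^2$ that contains second derivatives is $\Theta^{ijl}u_lu_{ij}$, where $\Theta^{ijl}=m\eta^2x_lx_k\partial_kh^{ij}$. This coefficient vanishes identically if $i=n$ or $j=n$, and it vanishes on $\Gamma$ if $l=n$. Hence \eqref{eq:div} can be integrated by parts without boundary terms. Since $|D\Theta^{ijl}|\le C|x|^{1-a}$, we get $|\int R^0z\eta^2\,d\mu|\le C\mathcal D$.

Next, $2h^{ij}u_iz_j=2|\nabla u|^2+h^{ij}x_k\partial_k(u_iu_j)$. The field $x$ is tangent to $\Gamma$, so integration by parts gives
\begin{align*}
2\int\ip{\nabla u}{\nabla(z\eta^2)}\,d\mu={}&\int\Big(2z\ip{\nabla u}{\nabla\eta^2}-\big((n-2)\eta^2+x\cdot D\eta^2\big)|\nabla u|^2\Big)\,d\mu\\
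&-\int\eta^2x_k\partial_k(mh^{ij})u_iu_j\,dx .
\end{align*}
The last integral is at most $C\mathcal D$ in absolute value. Because the chart is centered, $|h-I|+|m-1|\le C|x|$. So replacing $h$ by $I$ and $m$ by $1$ in the remaining interior terms, including inside $\eta$, costs at most $C\mathcal D$. After this replacement, the integrand on $B_{1/4}^+$ is
\[
\Big(\frac{a^2}4-2a\Big)|x|^{-a-2}z^2-(n-2-a)|x|^{-a}|Du|^2,
\]
and the rest of $B_1^+$ contributes at most $CE(1)$. By \eqref{eq:Qz}, the left-hand side of \eqref{eq:weighted} is thus at most $C\mathcal D+\mathcal B$.

\medskip
\textbf{Step 3. The boundary term.} Let $G'=g$, $p=n-1-a\ge1$ and $\kappa=-(\zeta^2)'\ge0$. The factor $m^{-1}$ in $\eta^2$ cancels the density of $d\sigma$. We use polar coordinates on $\Gamma$, write $\zeta^2(r)=\int_r^1\kappa(s)\,ds$, and integrate by parts in $r$:
\begin{align*}
\mathcal B&=\int_{\mathbb S^{n-2}}\int_0^1\kappa(s)\int_0^sr^p\,\partial_r\big[G(u(r\omega))\big]\,dr\,ds\,d\omega\\
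&=\int_{\mathbb S^{n-2}}\int_0^1\kappa(s)s^p\int_0^1\big[G(u(s\omega))-G(u(\tau s\omega))\big]\,p\tau^{p-1}\,d\tau\,ds\,d\omega .
\end{align*}
As $G$ is convex, $G(t)-G(t')\le g(t)(t-t')$ for all $t,t'$. The function $\chi(x)=|x|^{1-a}\kappa(|x|)$ is smooth, and in $B_1^+$ it vanishes outside $\Lambda=B_{1/2}^+\setminus\overline{B_{1/4}}$. Proposition \ref{prop:gradient}(i) now gives
\begin{align*}
\mathcal B&\le\int_0^1p\tau^{p-1}\int_\Gamma g(u(x))\,\chi(x)\big(u(x)-u(\tau x)\big)\,dx'\,d\tau\\
&\le CE(1)^{1/2}\int_0^1p\tau^{p-1}\|u-u(\tau\,\cdot)\|_{H^1(\Lambda)}\,d\tau .
\end{align*}
Put $e(\tau)=\tau^{2-n}\int_{\tau\Lambda}|Du|^2\,dx$. From $u(x)-u(\tau x)=\int_\tau^1x\cdot Du(sx)\,ds$ we obtain
\[
\|u-u(\tau\,\cdot)\|_{H^1(\Lambda)}\le e(1)^{1/2}+e(\tau)^{1/2}+\int_\tau^1e(s)^{1/2}\,\frac{ds}s .
\]
By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
\mathcal B\le CE(1)+CE(1)^{1/2}\Big(\int_0^1\tau^{p-1}e(\tau)\,d\tau\Big)^{1/2}.
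\]
A point $x$ lies in $\tau\Lambda$ only if $2|x|<\tau<4|x|$. Therefore
\[
\int_0^1\tau^{p-1}e(\tau)\,d\tau=\int_0^1\tau^{-a}\int_{\tau\Lambda}|Du|^2\,dx\,d\tau\le C\mathcal D .
\]
Thus $\mathcal B\le C\mathcal D$, which completes the proof.
\end{proof}

For $a=n-2$, the estimate \eqref{eq:weighted} controls only the radial derivative. The next lemma recovers the full gradient.

\begin{lemma}[Control by the radial derivative]\label{lem:rigidity}
Let $n\ge3$. There are $\varepsilon_1\in(0,\varepsilon_0]$ and $C$, depending only on $n$, such that every $u\in\cS(\varepsilon_1)$ satisfies
\[
E(1/4)\le\tfrac12E(1)+C\int_{B_1^+}z^2\,dx .
\]
\end{lemma}

\begin{proof}
Suppose not. By Remark \ref{rem:scaling}, there are $u^\ell\in\cS(1/\ell)$ with mean zero, charts $\Phi^\ell$ and nonlinearities $f^\ell,g^\ell$, such that
\begin{equation}\label{eq:contra}
\|Du^\ell\|=1,\qquad4^{n-2}\int_{B_{1/4}^+}|Du^\ell|^2\,dx\ge\frac12,\qquad\|x\cdot Du^\ell\|\to0 .
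\end{equation}
Along a subsequence, $u^\ell\to U$ weakly in $H^1(B_1^+)$ and strongly in $L^2(B_1^+)$. The traces converge in $L^2(\Gamma)$ to the trace $T$ of $U$. Since $x\cdot DU=0$, both $U$ and $T$ are $0$-homogeneous.

\medskip
\textbf{Step 1. The reaction disappears in the interior.} We claim that
\begin{equation}\label{eq:fzero}
f^\ell(u^\ell)\to0\qquad\text{in }L^1_{\rm loc}(B_1^+).
\end{equation}
In this step we use the Euclidean variable $y=\Phi^\ell(x)$ and omit $\ell$ from the notation. Each compact subset of $B_1^+$ lies in $\Phi^\ell(B_1^+)$ for large $\ell$. Let $Z=y\cdot\nabla_y(u\circ\Phi^{-1})$. Then $|Z\circ\Phi-x\cdot Du|\le C|Du|/\ell$, so $\|Z\|_{L^2}\to0$. Moreover $\Delta Z+f'Z=-2f$, that is, $Q(Z,\varphi)=2\int f\varphi\,dy$ for compactly supported $\varphi$.

Fix $\xi,\eta\in C_c^\infty(B_1^+)$ with $\xi\ge0$ and $\eta=1$ on the support of $\xi$. By \eqref{eq:product},
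\[
Q(Z_-\eta)=\int\big(Z_-^2|\nabla\eta|^2-2fZ_-\eta^2\big)\,dy\le\int Z^2|\nabla\eta|^2\,dy\to0 .
\]
Using $f'\ge0$ and \eqref{eq:CS}, we find
\[
2\int f\xi\,dy=Q(Z_+,\xi)-Q(Z_-\eta,\xi)\le-\int Z_+\Delta\xi\,dy+C\,Q(Z_-\eta)^{1/2}\|\nabla\xi\|_{L^2}\to0 .
\]
Since $f\ge0$, this proves \eqref{eq:fzero}.

\medskip
\textbf{Step 2. Strong convergence.} By \eqref{eq:weak} and \eqref{eq:fzero}, $U$ is harmonic in $B_1^+$. Hence
\[
\Delta(u^\ell-U)=\operatorname{div}F^\ell-m^\ell f^\ell(u^\ell),\qquad F^\ell=\big(I-m^\ell(h^\ell)^{-1}\big)Du^\ell .
\]
Here $F^\ell\to0$ and $u^\ell-U\to0$ in $L^2$, and the source tends to $0$ in $L^1_{\rm loc}$. Interior estimates for the Laplacian give $Du^\ell\to DU$ in $L^1_{\rm loc}(B_1^+)$. By Proposition \ref{prop:gradient}(iii), the convergence is strong in $L^2(B_{3/4}^+)$. In view of \eqref{eq:contra}, $U$ is not constant.

Let $\mathcal Z$ be the set of nonzero smooth radial functions $\zeta\ge0$ with compact support in $\{0<|x|<3/4\}$. For $\zeta\in\mathcal Z$ we have $DU\cdot D\zeta=0$. If $T$ were a constant $t$, then $(U-t)\zeta\in H_0^1(B_1^+)$, and harmonicity would give $\int|DU|^2\zeta\,dx=0$. By homogeneity, $U$ would be constant. Therefore the open interval
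\[
\mathcal I=(\operatorname{ess\,inf}T,\ \operatorname{ess\,sup}T),
\]
which may be unbounded, is nonempty.

\medskip
\textbf{Step 3. The limit of the flux.} Let $t\in\mathcal I$. The set $\{U>t\}$ has positive measure, so it meets some compact $K\subset B_1^+$ in positive measure. Since
\[
0\le f^\ell(t)\,|K\cap\{u^\ell>t\}|\le\int_Kf^\ell(u^\ell)\,dx,
\]
we obtain $f^\ell(t)\to0$ from \eqref{eq:fzero}.

Let $\psi\in C^1(\R)$ vanish on $[t,\infty)$, with $\psi$ and $\psi'$ bounded, and let $\zeta\in\mathcal Z$. Take $\varphi=\psi(u^\ell)\zeta$ in \eqref{eq:weak}. The reaction term is $O(f^\ell(t))$, because $f^\ell$ is nondecreasing. By strong convergence and $DU\cdot D\zeta=0$,
\begin{equation}\label{eq:fluxlimit}
\lim_{\ell\to\infty}\int_\Gamma g^\ell(u^\ell)\psi(u^\ell)\zeta\,d\sigma^\ell=-\int\psi'(U)|DU|^2\zeta\,dx=:I(\zeta).
\end{equation}

\textbf{Step 4. The boundary laws tend to zero on $\mathcal I$.} For $s\in\mathcal I$, put $\bar g(s)=\limsup_\ell g^\ell(s)$. For large $\ell$, the function $u^\ell$ takes a value below $s$ on $\Gamma$. As $g^\ell(u^\ell)\ge0$ on $\Gamma$, we get $g^\ell(s)\ge0$ for such $\ell$.

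Let $s<t$ belong to $\mathcal I$, and choose $\psi\ge0$ with $\{\psi>0\}=(s,t)$. The set $\{s<T<t\}$ has positive measure in $\Gamma$. Otherwise $\min\{(T-s)_+/(t-s),1\}$ would be a nonconstant integer-valued function in $H^{1/2}(\Gamma)$, contrary to Proposition \ref{prop:nojump}. By homogeneity,
\[
J(\zeta):=\int_\Gamma\psi(T)\zeta\,dx'>0\qquad\text{for every }\zeta\in\mathcal Z .
\]
Where $\psi(u^\ell)>0$, we have $g^\ell(s)\le g^\ell(u^\ell)\le g^\ell(t)$. So \eqref{eq:fluxlimit} gives
\begin{equation}\label{eq:ratio}
\bar g(s)\le\frac{I(\zeta)}{J(\zeta)}\le\bar g(t)\qquad\text{for every }\zeta\in\mathcal Z .
\end{equation}
In particular, $\bar g$ is finite on $\mathcal I$. Now take $\zeta$ supported in $B_{3/8}$. Homogeneity gives
\[
I(\zeta(\cdot/2))=2^{n-2}I(\zeta),\qquad J(\zeta(\cdot/2))=2^{n-1}J(\zeta).
\]
We use the first inequality in \eqref{eq:ratio} for $\zeta(\cdot/2)$ and the second for $\zeta$. This yields $\bar g(s)\le\frac12\bar g(t)$ for all $s<t$ in $\mathcal I$. Inserting intermediate levels, we get $\bar g(s)\le2^{-j}\bar g(t)$ for every $j$. Hence $g^\ell(s)\to0$ for every $s\in\mathcal I$.

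\medskip
\textbf{Step 5. The contradiction.} Fix $t\in\mathcal I$. Choose $\psi\ge0$ as in Step 3, with $\psi'<0$ on $(-\infty,t)$. At points of $\Gamma$ where $\psi(u^\ell)>0$, we have $0\le g^\ell(u^\ell)\le g^\ell(t)$. So the left-hand side of \eqref{eq:fluxlimit} is zero. Therefore $DU=0$ almost everywhere on $\{U<t\}$. Then $\min\{U,t\}$ is constant, and so is its trace $\min\{T,t\}$. This contradicts $t\in\mathcal I$.
\end{proof}

\begin{lemma}[Energy decay]\label{lem:decay}
There is $\varepsilon_2=\varepsilon_2(n)\in(0,\varepsilon_0]$ such that the following holds for every centered $u\in\cS(\varepsilon_2)$ and all $r\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $2\le n\le9$, then $E(r)\le Cr^{2\alpha}E(1)$ for some $\alpha=\alpha(n)>0$.
\item If $n\ge10$ and $1\le a<2+2\sqrt{n-1}$, then $\int_{B_r^+}|Du|^2\,dx\le C(n,a)\,r^aE(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
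(i) First let $3\le n\le9$, and take $\varepsilon_2=\varepsilon_1$. The function $Y(r)=\int_0^rE(\rho)\,d\rho/\rho$ is finite, because $E(\rho)=O(\rho^2)$. Lemma \ref{lem:rigidity}, applied to $u(\rho\,\cdot)$, gives
\[
E(\rho/4)\le\tfrac12E(\rho)+C\rho^{-n}\int_{B_\rho^+}z^2\,dx .
\]
Integrating against $d\rho/\rho$ over $(0,r/8)$, we get
\[
Y(r/32)\le\tfrac12Y(r/8)+C\int_{B_{r/8}^+}|x|^{-n}z^2\,dx .
\]
Now apply Lemma \ref{lem:weighted} to $u(\frac r2\,\cdot)$ with $a=n-2$. The coefficient of $z^2$ is $(n-2)(10-n)/4>0$. Hence
\[
\int_{B_{r/8}^+}|x|^{-n}z^2\,dx\le\frac Cr\int_{B_{r/2}^+}|x|^{3-n}|Du|^2\,dx\le\frac Cr\int_0^rE(\rho)\,d\rho .
\]
Let $0<\theta\le1/32$, and split the last integral at $\theta r$. Since $Y$ is nondecreasing, we arrive at
\[
Y(\theta r)\le\big(\tfrac12+C\theta\big)Y(\theta r)+C\big(Y(r)-Y(\theta r)\big).
\]
Fix $\theta=\theta(n)$ with $C\theta\le\frac14$. Then
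\[
Y(\theta r)\le C_1\big(Y(r)-Y(\theta r)\big)\qquad(0<r\le1)
\]
for a dimensional constant $C_1$. The case $r=1$ gives $Y(1)\le(1+C_1)\int_\theta^1E(\rho)\,d\rho/\rho\le CE(1)$. The inequality also says that $Y(\theta r)\le\frac{C_1}{1+C_1}Y(r)$. By iteration, $Y(r)\le Cr^{2\alpha}E(1)$. Since $E(r)\le CY(2r)$ for $r\le\frac12$, (i) follows.

For $n=2$, add a tangential variable $s$. The function $(s,x)\mapsto u(x)$, with the chart $(s,\Phi(x))$, is a centered local solution in dimension three. Its stability follows by integrating the stability inequality for $u$ in $s$. The decay of its energy implies the decay of $E$.

(ii) Here $a<n-2$ and $n-2+a-a^2/4>0$. Since $z^2\le|x|^2|Du|^2$, the integrand on the left of \eqref{eq:weighted} is at least $c\,|x|^{-a}|Du|^2$, with $c=c(n,a)>0$. We absorb the part of the right-hand side that comes from a small ball around the origin. This gives $\int_{B_{1/4}^+}|x|^{-a}|Du|^2\,dx\le C(n,a)E(1)$, which implies (ii).
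\end{proof}

We can now prove the two theorems.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We use Lemma \ref{lem:local} with $\varepsilon=\varepsilon_2$. Constants may now depend on $\Omega$. We decrease $\alpha$ and $\gamma$ so that they do not exceed the exponents in Proposition \ref{prop:interior}.

(i) Cover a neighborhood of $\partial\Omega$ in $\Omega$ by the images of $B_{1/4}^+$ under finitely many charts. Cover the rest of $\Omega$ by finitely many balls whose doubles lie in $\Omega$. Propositions \ref{prop:gradient}(ii) and \ref{prop:interior} give
\[
\int_\Omega|\nabla u|^2\le C\delta\int_\Omega|\nabla u|^2+C_\delta M^2 .
\]
Choosing $\delta$ small, we obtain $\|\nabla u\|_{L^2(\Omega)}\le CM$. The $L^{2+\gamma}$ bound follows from Propositions \ref{prop:gradient}(iii) and \ref{prop:interior}. Proposition \ref{prop:gradient}(i), with $\varphi=1$ on $B_{1/4}$, gives $\int_{\partial\Omega}g(u)\le CM$. Finally, $\int_\Omega f(u)=\int_{\partial\Omega}g(u)$, and both integrands are nonnegative.

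(ii) Lemma \ref{lem:decay}(i), Poincar\'e's inequality on half-balls, and part (i) give
\begin{equation}\label{eq:campanato}
\inf_{t\in\R}\fint_{\Omega\cap B_r(y)}|u-t|\le Cr^\alpha M
\end{equation}
for all $y\in\partial\Omega$ and $r\le r_0/2$. For larger $r$ the estimate is immediate.

Now let $y\in\Omega$, let $d=\operatorname{dist}(y,\partial\Omega)$, and let $x_0$ be a nearest boundary point. If $r\ge d/2$, then $B_r(y)\subset B_{3r}(x_0)$, and \eqref{eq:campanato} follows for $y$. If $r<d/2$, Proposition \ref{prop:interior} on $B_d(y)$ gives
\[
\operatorname*{osc}_{B_r(y)}u\le C\Big(\frac rd\Big)^\alpha\inf_{t\in\R}\fint_{B_d(y)}|u-t|\le Cr^\alpha M .
\]
So \eqref{eq:campanato} holds for all $y\in\overline\Omega$ and $r>0$. Campanato's characterization of H\"older continuity gives (ii).

(iii) For $y\in\partial\Omega$, the estimate follows from Lemma \ref{lem:decay}(ii) and part (i). By inclusion of balls, it extends to $y\in\Omega$ and $r\ge d/4$. For $r<d/4$, repeat Steps 1 and 2 of Lemma \ref{lem:weighted} on the full ball $B_d(y)$, as in \cite[Section 7]{CFRS}. There $h=I$ and there is no boundary term. As in Lemma \ref{lem:decay}(ii), we obtain
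\[
\int_{B_r(y)}|\nabla u|^2\le C\Big(\frac rd\Big)^a\int_{B_d(y)}|\nabla u|^2\le Cr^aM^2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:extremal}}]
Extend $f$ and $g$ to $\R$ so that \eqref{eq:A} holds. We use the classical method of monotone iteration \cite{Am}, started from the subsolution $0$, in the following form. If \eqref{eq:gelfand} has a nonnegative supersolution in $W^{2,p}(\Omega)$ with $p>n$, then it has a solution $u_\lambda\in C^2(\overline\Omega)$ that lies below every such supersolution. Steps 1 and 2 adapt the usual arguments for the Dirichlet problem.

\medskip
\textbf{Step 1. The minimal branch.} Choose $t_1>0$ with $g(t_1)>0$. Let $\psi\ge0$ solve $-\Delta\psi=1$ with $\partial_\nu\psi=-|\Omega|/|\partial\Omega|$. Fix $\delta>0$ with $\delta|\Omega|/|\partial\Omega|\le g(t_1)$. Then $t_1+\delta\psi$ is a supersolution for small $\lambda$. Also, a solution for one value of $\lambda$ is a supersolution for all smaller values. Hence the supremum $\lambda^*$ of the parameters admitting a classical solution is positive. The minimal solution $u_\lambda$ exists for $0<\lambda<\lambda^*$ and is nondecreasing in $\lambda$. Since $f>0$ and $g(0)=0$, the strong maximum principle and Hopf's lemma give $u_\lambda>0$ on $\overline\Omega$.

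Suppose that $u=u_\lambda$ is not stable. Then, for some small $\delta>0$, the principal eigenvalue $\vartheta$ of
\[
-\Delta\phi-\lambda f'(u)\phi=\vartheta\phi\quad\text{in }\Omega,\qquad\partial_\nu\phi+(g'(u)+\delta)\phi=0\quad\text{on }\partial\Omega
\]
is negative. Its eigenfunction $\phi\in W^{2,p}(\Omega)$ is positive on $\overline\Omega$. For $v=u-s\phi$ and $s\downarrow0$, we have uniformly
\[
-\Delta v-\lambda f(v)=-s\vartheta\phi+o(s),\qquad\partial_\nu v+g(v)=s\delta\phi+o(s).
\]
So for small $s$, $v$ is a nonnegative supersolution strictly below $u_\lambda$. This is impossible, and hence $u_\lambda$ is stable.

\medskip
\textbf{Step 2. The $L^1$ bound.} Let $\phi_1>0$ be the first Dirichlet eigenfunction of $\Omega$, with eigenvalue $\lambda_1$. Green's formula gives
\[
\lambda\int_\Omega f(u_\lambda)\phi_1+\int_{\partial\Omega}u_\lambda|\partial_\nu\phi_1|=\lambda_1\int_\Omega u_\lambda\phi_1 .
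\]
Since $f(t)\ge ct$ on $[0,\infty)$ for some $c>0$, we get $\lambda^*\le\lambda_1/c$. For $\lambda\ge\lambda^*/2$, superlinearity gives $\lambda_1t\le\frac\lambda2f(t)+C$. So the left-hand side above is bounded independently of $\lambda$.

Let $\phi_0$ solve $-\Delta\phi_0=1$ with $\phi_0=0$ on $\partial\Omega$. By Hopf's lemma, $\phi_0\le C\phi_1$ and $|\partial_\nu\phi_0|\le C|\partial_\nu\phi_1|$. Therefore
\[
\int_\Omega u_\lambda=\lambda\int_\Omega f(u_\lambda)\phi_0+\int_{\partial\Omega}u_\lambda|\partial_\nu\phi_0|\le C .
\]

\textbf{Step 3. Proof of (i) and (ii).} By Theorem \ref{thm:main}(i), $u_\lambda$ is bounded in $W^{1,2+\gamma}(\Omega)$, and the integrals $\lambda\int_\Omega f(u_\lambda)=\int_{\partial\Omega}g(u_\lambda)$ are bounded. Weak and monotone convergence show that $u^*\in W^{1,2+\gamma}(\Omega)$, $f(u^*)\in L^1(\Omega)$, $g(u^*)\in L^1(\partial\Omega)$, and
\[
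\int_\Omega\nabla u^*\cdot\nabla\varphi+\int_{\partial\Omega}g(u^*)\varphi=\lambda^*\int_\Omega f(u^*)\varphi\qquad\text{for all }\varphi\in C^1(\overline\Omega).
\]
Whenever $u^*$ is bounded, linear estimates for the Neumann problem give $u_\lambda\to u^*$ in $C^2(\overline\Omega)$. Then $u^*$ is a stable classical solution. By Theorem \ref{thm:main}(ii), this is the case for $n\le9$.

\medskip
\textbf{Step 4. Proof of (iii).} We adapt the Dirichlet example of \cite{JL,BV}. For $\delta\ge0$, put
\[
U_\delta=\log\frac{1+\delta}{|x|^2+\delta}+\frac2\beta,\qquad\lambda_0=2(n-2)e^{-2/\beta}.
\]
Then
\[
-\Delta U_\delta\ge\frac{2(n-2)}{|x|^2+\delta}=\frac{\lambda_0}{1+\delta}\,e^{U_\delta}\quad\text{in }B_1,\qquad\partial_\nu U_\delta+\beta U_\delta=\frac{2\delta}{1+\delta}\quad\text{on }\partial B_1 .
\]
Taking $\delta>0$ small shows that $\lambda^*\ge\lambda_0$. For $\delta=0$ equality holds, so $U_0\in H^2(B_1)$ is an unbounded solution for $\lambda=\lambda_0$.

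Expanding $\int_{B_1}|\nabla\xi+\frac{n-2}2\xi x/|x|^2|^2\ge0$ gives Hardy's inequality with a boundary term. Since $\beta\ge(n-2)/2$ and $n\ge10$, it implies
\[
\int_{B_1}|\nabla\xi|^2+\beta\int_{\partial B_1}\xi^2\ge\frac{(n-2)^2}4\int_{B_1}\frac{\xi^2}{|x|^2}\ge\lambda_0\int_{B_1}e^{U_0}\xi^2\qquad(\xi\in H^1(B_1)).
\]
Suppose that $v$ is a classical solution for $\lambda=\lambda_0$. Then $\xi=(U_0-v)_+\not\equiv0$. Testing the difference of the two equations with $\xi$, and using the strict convexity of the exponential, we get
\[
\int_{B_1}|\nabla\xi|^2+\beta\int_{\partial B_1}\xi^2=\lambda_0\int_{B_1}(e^{U_0}-e^v)\xi<\lambda_0\int_{B_1}e^{U_0}\xi^2 .
\]
This is a contradiction. Hence $\lambda^*=\lambda_0$, and there is no classical solution for this parameter. By Step 3, $u^*$ is unbounded.
\end{proof}

\begin{remark}
In the example of Step 4, the classical stable solutions $u_\lambda$ are bounded in $L^1$ but not in $L^\infty$. So Theorem \ref{thm:main}(ii) fails in every dimension $n\ge10$.
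\end{remark}

\end{document}
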